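# Ion solvation in dilute Bose gases: asymptotic laws for cluster size and polaron formation

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum Monte Carlo calculations indicate that the cluster formed by an ion in a dilute Bose gas depends on the short-range potential, the ion mass and the ion trap. We derive these dependences rigorously for a mobile, optionally trapped ion interacting with $N$ hard-sphere atoms. The motion of the ion enters through one explicit function $F$, and the ground-state energy is obtained uniformly in the atom-to-ion mass ratio $m/M$. The cluster with the lowest energy per particle has of order $a^{-1/2}$ atoms for a heavy ion and $a^{-2/3}$ for a light one, where $a$ is the sphere diameter in units of the polarization length. We also find the sharp asymptotic threshold for binding when no atom-ion dimer exists. For a heavy ion, such polarons occupy an appreciable range of potentials only if $N\gtrsim(M/m)^2$ and $a\lesssim(m/M)^2$.

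## Key Points

- Matching upper and lower bounds give the cluster energy, including ion recoil, hard-sphere repulsion and the trap.
- One equation fixes the most stable cluster size, which is much smaller than the number of atoms the ion can bind.
- A variational problem in one variable decides when an ion that cannot bind one atom binds many.

## Introduction

An ion in a Bose gas can gather many atoms into a mesoscopic molecule [1], but the predicted sizes disagree. For equal masses, Astrakharchik et al. [2] found about 140 bound atoms; see also Refs. [3,4]. Chowdhury and Pérez-Ríos [5] simulated Yb$^+$ in Li and found a preferred size of 5 to 8 atoms. That size changed with the short-range potential and grew for a lighter ion or a tighter trap. They also reported small clusters for potentials with no dimer, which they called polarons. A recent review [6] notes that it remains unclear how many parameters are needed to describe a mobile ion.

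Several ingredients are known. For a clamped impurity, mean-field theory identifies the integral of the fourth power of the one-atom orbital as the relevant short-range parameter [7,8]. It also predicts that the number of bound atoms need not saturate [9]. For a mobile impurity, Christianen, Cirac and Schmidt [10,11] showed with Gaussian variational states that recoil binds atoms cooperatively and can cause a first-order instability, which repulsion suppresses. Rigorous work gives general inequalities for binding without bound subsystems [12], and derivations of Fröhlich-type models for confined gases that the impurity perturbs only weakly [13,14].

In this paper we treat the dilute model of Ref. [5] with the atom-ion potential at full strength, and without a variational or mean-field approximation. To our knowledge, the resulting energy formula, size law and binding threshold are new.

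## Theoretical approach

We set $\hbar=2m=1$ and measure lengths in units of $\sqrt{2mC_4}/\hbar$, where $-C_4/r^4$ is the polarization tail. The mass ratio $\eta=m/M$ may vary in any fixed interval $(0,\eta_0]$. The trap frequency $\omega\ge0$ is fixed. For $N$ atoms,

$$H_N=-\eta\Delta_R+\frac{\omega^2R^2}{4\eta}-\frac32\omega+\sum_{i=1}^N\left[-\Delta_{x_i}+V_{ai}(x_i-R)\right],\tag{1}$$

and wave functions vanish when two atoms are within distance $a\geq 0$. Let $E_N$ be the bottom of the spectrum. We have subtracted the zero-point energy of the bare ion, so $0=E_0\ge E_1\ge\cdots$, and binding means $E_N<0$.

Let $V$ be radial and smooth away from the origin, with $V$ and its derivatives $O(r^{-4})$ at infinity. At the origin it is either smooth or has a wall $V\sim Cr^{-p}$, with $p>2$ and derivatives polynomially bounded in $1/r$. Both families of potentials in Ref. [5] qualify. There are two cases.

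**Bound case.** Here $V_{ai}=V$, and $-\Delta+V$ has a normalized ground state $\phi>0$ of energy $-B<0$. Put $h=-\Delta+V+B$.

**Resonant case.** Here $V_{ai}=V-\delta W$, and $h=-\Delta+V\ge0$ has a zero-energy solution $\phi>0$ with $4\pi r^2\phi^2\to1$ at infinity. The radial perturbation satisfies $0\le W\le C[V_++(1+r)^{-4}]$ and $\int W\phi^2=1$. To first order, $\delta$ is the inverse scattering length of the clamped ion.

In both cases, let $\sigma$ be the spectral measure of $h$ in the vector $\partial_1\phi$. Define

$$g=\int\phi^4,\qquad k=\int\lambda\,d\sigma=\frac16\int\phi^2\Delta V,\qquad T=3\int\frac{\lambda\,d\sigma}{\lambda+\omega},\tag{2}$$

$$\Pi(\xi)=\frac{4\xi^2}{\xi^2+\omega^2}\int\frac{\lambda\,d\sigma(\lambda)}{\lambda^2+\xi^2},\qquad F(s)=\frac3{2\pi}\int_0^\infty\ln\left[1+s\Pi(\xi)\right]d\xi.\tag{3}$$

These quantities require only the one-atom problem. The function $F$ is increasing and concave, and $F(s)/s$ is decreasing and convex. Dominated convergence gives

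$$F(s)\sim Ts\quad(s\to0),\qquad F(s)\sim3\sqrt{ks}\quad(s\to\infty).\tag{4}$$

All limits below hold along any sequence $(\eta,a,N)$ satisfying the stated conditions, with $V$, $W$ and $\omega$ fixed. Complete proofs are given in the Supporting information.

## Results and Discussion

### Many-body bound states

**Theorem 1.** *In the bound case, if $N\to\infty$ and $aN\to0$, then*

$$E_N=-NB+F(\eta N)+4\pi agN^2+o\left(1+\sqrt{\eta N}+aN^2\right).\tag{5}$$

The term $F$ is the cost of localizing the ion within its cloud. For an untrapped ion and small $\eta N$, it is the reduced-mass correction. For large $\eta N$, it is the zero-point energy of the ion oscillating in the well made by the atoms.

Equation (5) answers the question of Ref. [6] in this regime. To the stated accuracy, the potential enters through $B$ and $g$ when $\eta N\to0$, and through $B$, $g$ and $k$ when $\eta N\to\infty$. In between, it also enters through the function $F$.

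As in Ref. [5], define the most stable size $N_S$ by minimizing the total energy per particle, $(E_N+\frac32\omega)/(N+1)$. We count atoms only.

**Corollary 1.** *As $a\to0^+$, uniformly in $\eta$, we have $N_S/N_*\to1$, where $N_*$ is the unique positive solution of*

$$4\pi agN_*^2=B+\tfrac32\omega+F(s)-sF'(s),\qquad s=\eta N_*.\tag{6}$$

*The root $N_*$ increases strictly with $\eta$ and with $\omega$. In particular,*

$$N_S\sim\left(\frac{B+\frac32\omega}{4\pi ag}\right)^{1/2}\quad(a\gg\eta^2),\qquad N_S\sim\left(\frac{3\sqrt{k\eta}}{8\pi ag}\right)^{2/3}\quad(a\ll\eta^2).\tag{7}$$

Equation (6) accounts for all three trends seen in Ref. [5]: the dependence on the short-range potential, the growth for a lighter ion, and the growth in a tighter trap.

It also shows that $N_S$ is not the capacity of the ion. We have $N_S=O(a^{-2/3})$, whereas $E_N\sim-NB$ throughout $1\ll N\ll1/a$. Since $E_{N'}\ge-N'B$ for every $N'$, clusters much larger than $N_S$ are stable against the loss of atoms. Reference [2] minimizes the total energy and Ref. [5] the energy per particle, so their sizes should differ even for the same system. For Yb$^+$-Li, $a\approx0.02$, and the scale $a^{-1/2}\approx7$ is that of the sizes in Ref. [5].

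### Polarons: binding without a dimer

In the resonant case, let $\delta_c$ be the threshold above which $E_N<0$, and let $\delta_1$ be its value for $N=1$. Polarons in the sense of Ref. [5] exist in the window $\delta_c<\delta\le\delta_1$. Define

$$\Gamma=4\pi ag+\frac1{4N},\qquad\gamma=\frac\Gamma{\eta^2},\qquad\Theta(\gamma)=\inf_{s>0}\left[\frac{F(s)}s+\gamma s\right].\tag{8}$$

**Theorem 2.** *In the resonant case, if $\min(\eta,\Gamma)\to0$, then*

$$\delta_c=(1+o(1))\,\eta\,\Theta(\gamma).\tag{9}$$

*If also $\gamma$ stays bounded and $\delta=t\eta\Theta(\gamma)$ with fixed $t>1$, then*

$$E_N=(1+o(1))\min_{s\ge0}\left[F(s)+\gamma s^2-\frac\delta\eta s\right].\tag{10}$$

For a heavy ion, Eq. (9) holds uniformly over all $N\ge1$ and all $a\ge0$. It also holds at any fixed mass ratio as $a\to0$ and $N\to\infty$. Repulsion and a shortage of atoms act only through the single combination $\Gamma$. The variable $s/\eta$ measures the number of atoms within range of the ion.

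**Corollary 2.**

*(i) If $\gamma\to0$, then $\delta_c\sim3(9k\eta\Gamma/4)^{1/3}$.*

*(ii) If $\eta\to0$, then $\delta_1\sim\eta T$ and $\delta_c/\delta_1=\Theta(\gamma)/T+o(1)$.*

*(iii) For $\omega=0$, $\Theta(\gamma)<T$ for every $\gamma$, and*

$$T-\Theta(\gamma)=\exp\left[-\left(\tfrac{3\pi}4+o(1)\right)\gamma\right]\qquad(\gamma\to\infty).\tag{11}$$

*(iv) For $\omega>0$, $\Theta(\gamma)<T$ if and only if $\gamma<\gamma_c$, where $\gamma_c=\frac3{4\pi}\int_0^\infty\Pi^2d\xi<\infty$.*

Thus a heavy ion can bind a fixed fraction below its dimer threshold only if $N\gtrsim\eta^{-2}$ and $a\lesssim\eta^2$. Whenever $\Theta<T$, the minimizer in Eq. (10) jumps from zero to a positive value at threshold. This is the first-order cooperative binding of Refs. [10,11], now with an asymptotically exact phase boundary.

For example, $V=-(r^2+\frac13)^{-2}$ belongs to the second family of Ref. [5] and is resonant, with $\phi=[4\pi(r^2+\frac13)]^{-1/2}$. Here $4\pi g=\sqrt3\pi/4$ and $k=9\sqrt3\pi/64$. For Yb$^+$-Li, $\eta\approx0.040$, so repulsion contributes about 17 to $\gamma$, and $N=8$ contributes about 19 more. Equation (11) then suggests that a free ion binds so few atoms without a dimer only extremely close to the dimer threshold. The theorems give no convergence rate, so this last estimate is an indication and not a proof for that system.

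#### Ion trap

Differentiating Eq. (3) gives, for $s,\omega>0$,

$$-\tfrac32<\partial_\omega F<0.\tag{12}$$

The energy $F+\frac32\omega$ therefore rises with the trap frequency, consistent with the rise observed in Ref. [5]. Measured from the energy of the bare trapped ion, however, the binding in Eq. (5) becomes stronger, and the threshold in Eq. (9) falls. This extends the known shift of two-body resonances by a trap [15] to the many-body problem.

The trap also closes the exponentially thin window of Eq. (11), at leading order, once $\gamma\geq\gamma_c$. In the limiting functional, $\gamma_c$ is a tricritical point, beyond which the onset of binding is continuous.

## Conclusions

For a mobile ion among hard-sphere bosons, the recoil function $F$ and the integral $g$ govern the cluster energy, the most stable size and the onset of polarons. They turn the numerical trends of Ref. [5] into asymptotic laws for general potentials, mass ratios and trap frequencies. The laws separate the most stable size from the binding capacity, and they identify $(M/m)^2$ as the number of atoms a heavy ion needs for appreciable cooperative binding. Explicit error rates, time-dependent Paul traps and the dense snowball regime are not covered.

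## Supporting information

### Notation and local condensation

Use coordinates $z=R/\sqrt\eta$ and $y_i=x_i-R$. Wave functions are real, symmetric in the atoms, and extended by zero into the hard cores. Define

$$A_\mu=\partial_{z_\mu}+\tfrac\omega2z_\mu-\sqrt\eta\sum_i\partial_{y_{i\mu}},\qquad\mathsf Du=\phi\nabla(u/\phi),$$

$$\mathcal K=\sum_i\|\mathsf D_i\psi\|^2,\qquad Q=\sum_{\mu=1}^3\|A_\mu\psi\|^2+\mathcal K.$$

Then $[A_\mu,A_\mu^\dagger]=\omega$ and $\langle u,hu\rangle=\|\mathsf Du\|^2$. For normalized $\psi$, $\langle H_N\rangle$ equals $Q-NB$ in the bound case and $Q-\delta\langle\sum_iW(y_i)\rangle$ in the resonant case. In particular, $\delta_c=\inf_\psi Q/\langle\sum W\rangle$.

In the bound case, put $\Gamma=4\pi ag$ and $\rho=1$. In the resonant case, take $\rho\propto(1+r^2)^{-2}$ with $\int\rho\phi^2=1$. Set

$$\chi=\rho\phi,\qquad\hat n=\sum_i\rho(y_i),\qquad c_u=\langle\chi,u\rangle.$$

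Let $b(f)$ annihilate an atom in the orbital $f$. Cauchy–Schwarz gives $c_u^2\le\int\rho u^2$, that is, $b^\dagger(\chi)b(\chi)\le\hat n$. An upper bound for $\hat n$ on the support of $\psi$ also holds on the supports of $b(f)\psi$ and $A_\mu\psi$.

Let $\mathcal H$ be the completion of $C_c^\infty(\mathbb R^3\setminus\{0\})$ in the norm $\|u\|_{\mathcal H}^2=\int[|\nabla u|^2+(V_++\rho)u^2]$. It contains $\phi$.

**Lemma 1.** *We have*

$$\|u-c_u\phi\|_{\mathcal H}^2\le C\|\mathsf Du\|^2.\tag{13}$$

*For every bounded quadratic form $q$ on $\mathcal H$ and every $\epsilon>0$,*

$$\Big|\Big\langle\sum_iq_i\Big\rangle-q(\phi)\langle\hat n\rangle\Big|\le\epsilon\langle\hat n\rangle+C_{q,\epsilon}\mathcal K.\tag{14}$$

*Proof.* In the bound case, (13) follows from the spectral gap of $h$. In the resonant case, the form of $h$ on $\mathcal H$ is the identity minus the form of $V_-+\rho\in L^{3/2}$, which is compact. It is nonnegative with null space $\mathbb R\phi$, so it is coercive on the complement $\{c_u=0\}$.

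For (14), write $u=c_u\phi+v$. The form $q(u)-q(\phi)\int\rho u^2$ vanishes at $\phi$, so its absolute value is at most $C(|c_u|\|v\|_{\mathcal H}+\|v\|^2_{\mathcal H})$. Use (13) and sum over the atoms. ∎

We need two elementary inequalities. The first is Dyson's [16]. If $f=0$ on $[0,a]$, then

$$\int_0^tf'^2r^2dr\ge\frac{3a}{\ell^3}\int_0^{\min(t,\ell)}f^2r^2dr.\tag{15}$$

Indeed, by Cauchy–Schwarz the left side is at least $af(r)^2$ for each $r\le t$, and we average over $r$.

The second concerns the resonant case. Let $q_L(u)$ be the mean of $(u/\phi)^2$ on the sphere $r=L$. This form is bounded on $\mathcal H$, and $q_L(\phi)=1$. Apply $\int_L^\infty(f'^2+\kappa^2f^2)dr\ge\kappa f(L)^2$ along rays, sum over the atoms, and optimize $\kappa$. For normalized $\psi$ this gives

$$\sum_i\|1_{|y_i|>L}\mathsf D_i\psi\|^2\ge\frac{1-\epsilon_L}{4N}\Big\langle\sum_i(q_L)_i\Big\rangle^2.\tag{16}$$

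Here and below, $\epsilon_L$ denotes a quantity that tends to zero as $L\to\infty$.

**Lemma 2.** *For normalized $\psi$ with $n=\langle\hat n\rangle\ge C$, we have $\mathcal K\ge c\min(n,\Gamma n^2)$.*

*Proof.* We may assume $\mathcal K\le c_0n$ with $c_0$ small. Fix a closed cube avoiding the origin, and let $\nu$ count the atoms in it. By (14), $\langle\nu\rangle\ge cn$.

If $\nu\ge2$, divide the cube into $\lfloor(\nu/2)^{1/3}\rfloor^3$ equal subcubes. At least half the atoms share a subcube, and so have a neighbor within $\ell=C\nu^{-1/3}$. For each atom, apply (15) to $\psi/\phi$ in the Voronoi cells of the other atoms in the cube. This gives $\mathcal K\ge ca\langle\nu^21_{\nu\ge2}\rangle\ge c'an^2$.

In the resonant case, (14) and (16) also give $\mathcal K\ge cn^2/N$. ∎

### The recoil oscillator

A *test mode* is a function $u=f(r)y_1/r$ with $f\in C_c^\infty(0,\infty)$. We write $u_\mu$ for its copy along direction $\mu$. Test modes form an operator core for $h$ in this angular sector. This is because a half-line potential that is bounded below, and at least $3/(4r^2)$ near zero, is limit point at both ends [17, Appendix to Sec. X.1].

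Partition a compact subinterval of $(0,\infty)$ into short intervals $I_1,\dots,I_K$, discarding those of zero $\sigma$-measure. The vectors $e_l=1_{I_l}(h)\partial_1\phi$ are mutually orthogonal with respect to $1$, $h$ and $h^2$. Put $d_l^2=\int_{I_l}\lambda\,d\sigma$ and take any $\lambda_l\in\overline{I_l}$.

Let $F_K$ be (3) with $\lambda\,d\sigma$ replaced by point masses $d_l^2$ at $\lambda_l$. As the partitions become fine and exhaust $(0,\infty)$, we have $\sum d_l^2\to k$ and $F_K(s)\to F(s)$. The latter follows by dominated convergence, with majorant $\ln(1+4ks/\xi^2)$.

The next lemma is a form of Robertson's uncertainty relation for several observables [18].

**Lemma 3.** *Let $D_0,\dots,D_K$ be real operators with symmetric parts $X_j$ and antisymmetric parts $P_j$. For a real unit vector $\psi$ in their domains, put*

$$G_{jj'}=-4\langle X_j\psi,P_{j'}\psi\rangle=-2\langle[X_j,P_{j'}]\rangle.$$

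*Then*

$$\sum_j\|D_j\psi\|^2\ge\tfrac12(\operatorname{tr}|G|-\operatorname{tr}G).\tag{17}$$

*The right side equals $F_K(s)/3$ when*

$$G=\begin{pmatrix}\omega&0\\2\sqrt s\,d&\operatorname{diag}(\lambda_l)\end{pmatrix}.\tag{18}$$

*Proof.* The left side of (17) is $\sum_j(\|X_j\psi\|^2+\|P_j\psi\|^2)-\frac12\operatorname{tr}G$. Rotate the $X_j$ and the $P_j$ separately, using the singular value decomposition of $G$. Cauchy–Schwarz on each pair gives (17).

For (18), a Schur complement gives

$$\frac{\det(G^{\mathsf T}G+\xi^2)}{(\omega^2+\xi^2)\prod_l(\lambda_l^2+\xi^2)}=1+\frac{4s\xi^2}{\xi^2+\omega^2}\sum_l\frac{d_l^2}{\lambda_l^2+\xi^2}.$$

Now use $\int_0^\infty\ln\frac{\xi^2+x^2}{\xi^2+y^2}d\xi=\pi(x-y)$ for $x,y\ge0$. ∎

The bound is sharp for the operators

$$D_0=\partial_z+\tfrac\omega2z+\sqrt s\sum_lc_l(2\partial_{q_l}-q_l),\qquad D_l=\sqrt{\lambda_l}\,\partial_{q_l},\qquad c_l=\frac{d_l}{\sqrt{\lambda_l}},\tag{19}$$

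where $z$ has Lebesgue measure and the $q_l$ have standard Gaussian measure. Their commutators are the constants in (18), the $X_j$ commute, and the $P_j$ commute. For $\omega>0$, the rotation therefore produces independent oscillators, and $\inf\sum\|D_j\psi\|^2=F_K(s)/3$. Letting $\omega\downarrow0$ gives the same infimum at $\omega=0$.

### Lower bounds

**Proposition 4.** *Consider a sequence of normalized states on whose supports $\hat n=(1+o(1))n$ uniformly. Assume $n\to\infty$, $an\to0$ and $\mathcal K=o(n)$. Then, with $s=\eta n$,*

$$Q\ge(1-o(1))\left[F(s)+\Gamma n^2\right]-o(1).$$

*Proof.* Pass to a subsequence on which $s$ converges in $[0,\infty]$, and fix $\epsilon>0$. Choose the partition so that $F_K(s)\ge F(s)-\epsilon(1+\sqrt s)$ eventually. For an infinite limit, this uses (4) and $\sum d_l^2\to k$.

Approximate the vectors $e_l/\langle e_l,he_l\rangle^{1/2}$ in graph norm by test modes $u_l$ with $\langle u_l,hu_{l'}\rangle=\delta_{ll'}$. Put $v_l=hu_l$. For suitable $\lambda_l\in\overline{I_l}$, the numbers $\langle v_l,v_{l'}\rangle$ and $\langle v_l,\partial_1\phi\rangle$ are then as close as we wish to $\lambda_l\delta_{ll'}$ and $d_l$.

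Take $L$ so large that $\Omega=\{1/L<r<L\}$ contains the supports of these modes. Put $\Omega'=\{2/L<r<L-1\}$, and choose $\ell$ with $a\ll\ell^3\ll1/n$.

*Step 1: dividing the kinetic energy.* As in Ref. [19], we obtain the repulsion from the kinetic energy in a small set. Fix $z$ and all atoms but one, and let $u$ be $\psi$ as a function of the remaining atom. Let $I$ index the fixed atoms in $\Omega'$ that have no other fixed atom within $2\ell$. Their balls of radius $\ell$ are disjoint, with union $U\subset\Omega$. Since $\hat n\le2n$, we have $|U|\le Cn\ell^3\to0$.

The fields $\mathsf Du_{l\mu}$ are bounded, orthonormal and supported in $\Omega$. Bessel's inequality therefore gives

$$\sum_{l,\mu}\langle v_{l\mu},u\rangle^2\le\int_{\Omega\setminus U}|\mathsf Du|^2+C|U|^{1/2}\|\mathsf Du\|^2.\tag{20}$$

On each ball, $\phi$ is constant up to a factor $1+O(\ell)$. So (15) gives $\int_U|\mathsf Du|^2\ge(1-o(1))\,3a\ell^{-3}\int_Uu^2$. Write $u=c_u\phi+(u-c_u\phi)$, and use (13) and $a/\ell^3\to0$. Then

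$$\int_U|\mathsf Du|^2\ge(1-o(1))\,4\pi a\,c_u^2\sum_{j\in I}\phi(y_j)^2-o(1)\|\mathsf Du\|^2.\tag{21}$$

*Step 2: the repulsion.* Integrate (21) over the fixed variables and multiply by $N$. The main term becomes $4\pi a\langle\psi',\sum_{j\in I}\phi(y_j)^2\psi'\rangle$, where $\psi'=b(\chi)\psi$.

By (14), $\|\psi'\|^2\sim n$. On the support of $\psi'$ we still have $\hat n\sim n$. The inequality $c_u^2\le\int\rho u^2$ gives $\mathcal K[\psi']\le2n\mathcal K[\psi]$. Hence the normalized $\psi'$ has $\mathcal K=o(n)$, and (14) shows that its expectation of $\sum_j1_{\Omega'}(y_j)\phi(y_j)^2$ is asymptotic to $n\int_{\Omega'}\phi^4$.

The restriction to $I$ costs only $o(n)$. For a given atom, the points of $\Omega'$ within $2\ell$ of another atom form a set $U'$ of volume $o(1)$. By (13), $\int_{U'}u^2\le C|U'|c_u^2+C\|\mathsf Du\|^2$, and the sum over atoms is $o(n)$.

The regions $U$, $\Omega\setminus U$ and $\{r>L\}$ are disjoint. Combine (20) and (21), adding (16) in the resonant case. We obtain

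$$(1+o(1))\mathcal K\ge\sum_{l,\mu}\|b(v_{l\mu})\psi\|^2+(1-\epsilon_L-o(1))\Gamma n^2.\tag{22}$$

*Step 3: the recoil.* For one direction $\mu$, whose index we omit, take

$$D_0=A,\qquad D_l=n^{-1/2}b^\dagger(\chi)b(v_l).$$

Since $b(\chi)b^\dagger(\chi)\le\hat n+\|\chi\|^2$, we have $\|D_l\psi\|^2\le(1+o(1))\|b(v_l)\psi\|^2$.

By parity, $\langle v_l,\chi\rangle=\langle v_l,\phi\rangle=0$, so $[D_l,D_{l'}]=0$. The commutators $[D_l,D_{l'}^\dagger]$ and $[A,D_l]$ are one-body operators whose forms are bounded on $\mathcal H$. Equation (14) gives

$$\langle[D_l,D_{l'}^\dagger]\rangle=\langle v_l,v_{l'}\rangle+o(1),\qquad\langle[A,D_l]\rangle=\sqrt s\,\big(\langle v_l,\partial\phi\rangle+o(1)\big).$$

Also, $X_0=\omega z/2$ commutes with every $D_l$. Thus $G$ differs from (18) by at most $\epsilon(1+\sqrt s)$ in trace norm, eventually, if the test modes were chosen accurately enough.

Apply Lemma 3 in all three directions and use (22). Finally let $L\to\infty$ and $\epsilon\to0$, noting that $1+\sqrt s\le C(1+F(s))$. ∎

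To locate the threshold we also need a bound with small *relative* error when few atoms are near the ion.

**Lemma 5.** *If $\eta\hat n\le s_0$ on the support of $\psi$, then for every $\epsilon>0$,*

$$Q\ge\frac{(T-\epsilon)\,\eta\langle\hat n\rangle}{1+C_\epsilon(\sqrt{s_0}+\eta)}.$$

*Proof.* Take a test mode with $\langle u,hu\rangle=1$, and put $v=hu$ and $d=\langle v,\partial_1\phi\rangle$, with sign chosen so that $d>0$. In one direction, define

$$Z=\sqrt\eta\,b^\dagger(\chi)b(v),\qquad\alpha=\|A\psi\|,\qquad\beta=\|b(v)\psi\|,\qquad\bar s=\eta\langle\hat n\rangle.$$

By Bessel's inequality, $\sum_\mu(\alpha_\mu^2+\beta_\mu^2)\le Q$. For small $\epsilon'>0$, (14) gives

$$(d-\epsilon')\bar s-C\eta Q\le\langle[A,Z]\rangle\le\sqrt\eta\,\|b(\chi)A^\dagger\psi\|\,\beta+\|Z^\dagger\psi\|\,\alpha.$$

The canonical commutation relations give $\|Z^\dagger\psi\|^2\le\|v\|^2\bar s+s_0\beta^2$.

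Commuting $b(\chi)$ with $A$ or $A^\dagger$ produces $\pm\sqrt\eta\,b(\partial\chi)$. Since $\langle\partial\chi,\phi\rangle=0$, (13) gives $\|b(\partial\chi)\psi\|^2\le C\mathcal K$. Using $AA^\dagger=A^\dagger A+\omega$, we find

$$\sqrt\eta\,\|b(\chi)A^\dagger\psi\|\le\sqrt{\omega\bar s}+(\sqrt{s_0}+C\eta)\sqrt Q.$$

Summing over directions yields

$$3(d-\epsilon')\bar s\le\sqrt{3(\omega+\|v\|^2)\bar sQ}+C(\sqrt{s_0}+\eta)Q.$$

By the arithmetic–geometric mean inequality,

$$Q\ge\frac{3(d-\epsilon')^2\bar s}{\omega+\|v\|^2+C(\sqrt{s_0}+\eta)}.$$

The supremum of $3d^2/(\omega+\|v\|^2)$ over test modes is $3\langle\partial_1\phi,h(h+\omega)^{-1}\partial_1\phi\rangle=T$. ∎

### Trial states

**Proposition 6.** *Let $n\to\infty$ and $an\to0$. Assume $n=N$ in the bound case and $n/N\to0$ in the resonant case. With $s=\eta n$, there are normalized states such that*

$$Q\le(1+o(1))\left[F(s)+\Gamma n^2\right]+o(1).$$

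*In the resonant case they also satisfy $\langle\sum W\rangle\ge(1-o(1))n$.*

*Proof.* In the bound case take $\varphi=\phi$ and $\kappa=0$. In the resonant case take $\varphi=\sqrt{n/N}\,\phi e^{-\kappa r}$, with $\kappa$ fixed by $\|\varphi\|=1$. Then $\kappa\sim n/(2N)$ and

$$N\|\mathsf D\varphi\|^2=N\kappa^2\sim\frac{n^2}{4N}.$$

In both cases $\sqrt{N/n}\,\nabla\varphi\to\nabla\phi$ in $L^2$. We first ignore the hard cores, and pass to a subsequence on which $s$ converges or tends to infinity.

*Bounded $s$.* Take $\lambda_l=d_l^2/\sigma(I_l)$. Approximate the normalized $e_l$ by $L^2$-orthonormal test modes $f_l\phi$, and put

$$q_{l\mu}=n^{-1/2}\sum_if_{l\mu}(y_i),\qquad\psi_0=\Xi(z,q)\prod_i\varphi(y_i),\qquad\Xi\in C_c^\infty.$$

Under $\prod\varphi^2$ the atoms are independent. By the Lindeberg central limit theorem, $q$ converges to a standard Gaussian vector. Jointly, and with convergence of second moments,

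$$n^{-1/2}\sum_i\partial_\mu\ln\varphi(y_i)\longrightarrow\sum_lc_lq_{l\mu}+\tau w_\mu.$$

Here $c_l=\langle f_l\phi,\partial_1\phi\rangle$, $\tau^2=\|\partial_1\phi\|^2-\sum c_l^2$, and the $w_\mu$ are standard Gaussians independent of $q$. The law of large numbers gives

$$\frac1n\sum_i\partial_\mu f_{l\mu'}\to-2c_l\delta_{\mu\mu'},\qquad\frac1n\sum_i\nabla f_{l\mu}\cdot\nabla f_{l'\mu'}\to\delta_{\mu\mu'}\langle f_l\phi,hf_{l'}\phi\rangle.$$

Substitute these limits into $A_\mu\psi_0$ and $\mathsf D_i\psi_0$. The cross term between $\mathsf D\varphi$ and $\nabla f$ is $O(\kappa)$, because $y\cdot\nabla f$ is odd and has mean zero. Up to arbitrarily small errors from the choice of test modes, the normalized energy is three copies of the oscillator form (19), plus $3s\tau^2+(1+o(1))N\kappa^2+o(1)$. A fine partition makes $\tau$ small, and a nearly optimal $\Xi$ makes the oscillator energy close to $F(s)$.

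*Large $s$.* Use a product state in the laboratory frame, as in Gross's treatment of an ion [20]:

$$\psi_0=\Xi(R/\varsigma)\prod_i\varphi(x_i),\qquad\varsigma=(\eta/n)^{1/4},\qquad\Xi\in C_c^\infty.$$

If $V$ has a wall, cut $\varphi$ off smoothly at a sufficiently large multiple of $\varsigma$. This costs $o(n\varsigma^2)$, because $\phi$ then vanishes at the origin faster than any power.

Taylor expansion and radial symmetry give

$$N\int[V(x-R)-V(x)]\varphi(x)^2dx=(k+o(1))\,nR^2.$$

The trap potential contributes $O(s^{-1/2})$. For $\|\Xi\|=1$, the normalized energy is therefore at most

$$\sqrt s\left(\|\nabla\Xi\|^2+k\|x\Xi\|^2+o(1)\right)+(1+o(1))N\kappa^2.$$

The infimum of the first term over $\Xi$ is $(3+o(1))\sqrt{ks}$, which is asymptotic to $F(s)$.

*Hard cores.* Put $\ell=1/n\gg a$, and multiply $\psi_0$ by

$$J=p\Big(\min_{i<j}|y_i-y_j|\Big),\qquad p(t)=\min\left\{1,\frac{(1-a/t)_+}{1-a/\ell}\right\}.$$

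The function $J$ is translation invariant, so it commutes with $A_\mu$. The probability that $J\ne1$ is $O(n^2\ell^3)\to0$, so the norm is asymptotically unchanged.

We have $\sum_i|\nabla_iJ|^2\le\sum_{i\ne j}p'(|y_i-y_j|)^2$ and $\int_{\mathbb R^3}|\nabla p|^2\sim4\pi a$. By Young's inequality, the gradient of $J$ therefore costs at most

$$(1+o(1))\,4\pi aN^2\int\varphi^4\le(1+o(1))\,4\pi agn^2.$$

For bounded $s$, we used here that fixing two atoms changes $q$ by only $O(n^{-1/2})$.

Given the position of one atom, another lies within $\ell$ with probability $O(n^{-2})$. By Cauchy–Schwarz, the cross term between $\nabla_iJ$ and $\mathsf D_i\psi_0$ is thus $O\big(n^{-1}\sqrt{(1+Q[\psi_0])\,an^2}\big)$ after normalization, which is negligible.

Finally, the law of large numbers and Fatou's lemma, applied to truncations of $W\geq0$, give $\langle\sum W\rangle\ge(1-o(1))n$. A diagonal choice of the modes and of $\Xi$ completes the proof. ∎

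### Proof of Theorem 1

Here $\hat n=N$. Proposition 6 gives the upper bound. Any state with $Q\le F(\eta N)+4\pi agN^2$ has $\mathcal K=o(N)$, so Proposition 4 gives the lower bound. ∎

### Proof of Theorem 2

Write $\Theta=\Theta(\gamma)$ and $\delta_*=\eta\Theta$. By (4), $\Theta\le\min(T,C\gamma^{1/3})$, so $\delta_*\to0$. After passing to a subsequence, one of two cases holds.

- (I) $\gamma$ is bounded away from zero. Then $\eta\to0$ and $\Theta\ge c$. Choose a small fixed $s_0>0$.
- (II) $\gamma\to0$. Then $\Theta\asymp\gamma^{1/3}$. Choose $s_0=\Theta^{-3/2}$.

*Localization.* Take a smooth partition $\sum_j\zeta_j(\hat n)^2=1$. Let $\zeta_0$ be supported in $\eta\hat n\le s_0$. Let the other $\zeta_j$ be supported in windows of relative width $\theta$ within $\eta\hat n\ge s_0/2$.

Since $|\nabla\rho|\le C\rho$, the IMS localization formula gives

$$\sum_jQ[\zeta_j\psi]\le Q[\psi]+C\theta^{-2}\big\langle(\hat n^{-1}+\eta)1_{\eta\hat n\ge s_0/2}\big\rangle.$$

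The error divided by $\delta_*\langle\hat n\rangle$ is at most $C\theta^{-2}\eta(1+s_0^{-1})/(\Theta s_0)$. In both cases this tends to zero if $\theta\to0$ slowly enough.

*Lower bound on the threshold.* Fix $\epsilon>0$. Lemma 5 shows that $\zeta_0\psi$ eventually satisfies

$$Q\ge(1-\epsilon)\delta_*\langle\hat n\rangle.\tag{23}$$

In case (I), this uses $\Theta\le T$ and a sufficiently small $s_0$. In case (II), it uses $s_0^{-1/2}=\Theta^{3/4}\gg\Theta$.

Now normalize any other piece, and put $n=\langle\hat n\rangle$ and $s=\eta n$. Then $n\to\infty$ and $s\ge s_0/2$. Suppose $Q\le C'\delta_*n$ for a fixed $C'$. Then $\mathcal K=o(n)$, and Lemma 2 gives $\Gamma n=O(\delta_*)$, so $an\to0$. Proposition 4 yields

$$Q\ge(1-o(1))\left[F(s)+\gamma s^2\right]\ge(1-o(1))\delta_*n.\tag{24}$$

The error is uniform over the pieces, because the argument applies to every sequence of them.

Summing the pieces proves (23) for every $\psi$, with $2\epsilon$ in place of $\epsilon$. By (14),

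$$\Big\langle\sum W\Big\rangle\le(1+\epsilon)\langle\hat n\rangle+C_\epsilon Q.\tag{25}$$

Since $\delta_*\to0$, we conclude that $\delta_c\ge(1-o(1))\delta_*$.

*Upper bound on the threshold.* If $\gamma$ is bounded, apply Proposition 6 with $n=s/\eta$, where $s>0$ nearly minimizes (8). We take $s$ fixed when $\gamma$ has a positive limit, and $s\asymp\gamma^{-2/3}$ when $\gamma\to0$. The hypotheses hold because $\Gamma n=O(\delta_*)$.

If $\gamma\to\infty$, then $\Theta\to T$, and it suffices to bound $\delta_1\ge\delta_c$. For $\omega>0$ and a test mode $u$, take

$$\psi=e^{-\omega z^2/4}\Big(\phi e^{-\kappa r}+\sqrt\eta\sum_\mu z_\mu u_\mu\Big),\qquad\kappa\downarrow0.$$

Its quotient $Q/\langle W\rangle$ is $3\eta\left[\|u-\partial_1\phi\|^2+\omega^{-1}\langle u,hu\rangle\right]+o(\eta)$. The infimum of the main term over $u$ is $\eta T$. For $\omega=0$, take $u=0$ and an arbitrarily wide function of $z$. This proves (9).

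*The energy.* Let $e_*$ be the minimum in (10). Let $s_m\geq0$ minimize (8), with $F(s)/s=T$ at $s=0$. Since $F(s)/s$ decreases, the choice $s=s_m+(t-1)\Theta/(2\gamma)$ gives

$$e_*\le-\frac{(t-1)^2\Theta^2}{4\gamma}.$$

Negative values in (10) require $s\le t\Theta/\gamma$. Hence $|e_*|\asymp\Theta^2/\gamma$, and the minimizer is of order $\Theta/\gamma$. Proposition 6 at that minimizer gives the upper bound.

For the lower bound, use (25) and the same localization. A piece with $j\ge1$ and $Q\ge2\delta n$ contributes nonnegative energy. Every other piece with $j\ge1$ satisfies (24), so its normalized energy is at least $e_*-O(\epsilon)\Theta^2/\gamma$.

The piece $j=0$ has normalized energy at least $-2t\Theta s_0$. Compared with $\Theta^2/\gamma$, this is arbitrarily small in case (I), by the choice of $s_0$. It is negligible in case (II), where $\Theta/\gamma\asymp\Theta^{-2}\gg s_0$. This proves (10). ∎

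### Proofs of the corollaries

*Corollary 1.* Put $B'=B+\frac32\omega$. The energy per particle plus $B$ equals $(B'+\inf Q)/(N+1)$. This stays bounded away from zero if $N$ is bounded. By Lemma 2, it does so too if $aN$ is bounded away from zero. In the remaining regime, Theorem 1 makes it asymptotic to

$$f(N)=\frac{B'+F(\eta N)}N+4\pi agN,$$

and $f(a^{-1/2})\to0$. So $N_S$ asymptotically minimizes $f$. This function is strictly convex, and its critical point satisfies (6).

Along a subsequence, $a/\eta^2$ tends to infinity, to a positive number, or to zero. Measure $N$ in units of $a^{-1/2}$, $\eta^{-1}$ or $(\eta/a^2)^{1/3}$, respectively. By (4), a multiple of $f$ then converges locally uniformly to a strictly convex function with an interior minimum. This proves $N_S\sim N_*$ and (7).

The right side of (6) increases with $\eta$ at fixed $N$, because $F$ is strictly concave. With $x=s\Pi(\xi)$,

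$$\partial_\omega(F-sF')=-\frac3{2\pi}\int_0^\infty\frac{x^2}{(1+x)^2}\frac{2\omega\,d\xi}{\xi^2+\omega^2}>-\frac32,$$

so it also increases with $\omega$. Since $f'$ changes sign only once, $N_*$ increases in both variables. Replacing $x^2/(1+x)^2$ by $x/(1+x)$ gives $\partial_\omega F$ and proves (12). ∎

*Corollary 2.* Part (i) follows by minimizing $3\sqrt{k/s}+\gamma s$. Part (ii) follows from (9), since $N=1$ gives $\gamma\to\infty$.

The convex function $F(s)/s+\gamma s$ starts at $T$ with slope $\gamma-\frac3{4\pi}\int\Pi^2$. For $\omega>0$, $\Pi$ is bounded and integrable. This proves (iv).

For (iii), let $S(x)=\int d\sigma/(\lambda+x)$ and $w=4\pi r^2\phi^2$. The variational formula for the resolvent, with $u=f(r)\phi\,y_1/r$, reads

$$3S(x)=\sup_f\int_0^\infty w\left[2f\frac{\phi'}\phi-f'^2-\left(\frac2{r^2}+x\right)f^2\right]dr.$$

The interval $r<L$ contributes at most $\frac12\int_0^Lwr^2(\phi'/\phi)^2dr<\infty$. For $r>L$, both $w$ and $-r\phi'/\phi$ are within $\epsilon_L$ of 1. Rescale $r$ and $f$ by $x^{-1/2}$, let $x\to0$, and then let $L\to\infty$. We obtain

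$$3\sqrt x\,S(x)\to\sup_f\int_0^\infty\left[-\frac{2f}r-f'^2-\left(\frac2{r^2}+1\right)f^2\right]dr=1.$$

The maximizer is $f=[(1+r)e^{-r}-1]/r$.

Vitali's theorem for the rescaled Stieltjes transforms extends this limit to imaginary arguments. Hence $\Pi(\xi)=4\operatorname{Re}S(i\xi)\sim\frac{2\sqrt2}{3}\xi^{-1/2}$ as $\xi\to0$. In particular $\int\Pi^2=\infty$, so $\Theta<T$ for every $\gamma$.

Splitting the integral at $\xi=s^2$ gives, as $s\to0$,

$$Ts-F(s)=\frac3{2\pi}\int_0^\infty\left[s\Pi-\ln(1+s\Pi)\right]d\xi\sim\frac4{3\pi}s^2\ln\frac1s.$$

Maximizing $T-F(s)/s-\gamma s$ over $s$ now gives (11). ∎
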